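\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Kb}{\bar K}
\newcommand{\diff}{\mathrm{d}}

\title{Logarithmic differentials and the minimum distance of long Goppa codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum distance of almost all $q$-ary Goppa codes of degree
$t$ and large length, for every $q>2$. For $q\geq4$ it is the designed distance
$t+1$. For $q=3$ it is $t+1$ with limiting probability $1/\lfloor t/2\rfloor!$,
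and $t+2$ otherwise. We also show that every sufficiently long wild Goppa code
attains its designed distance.
\end{abstract}

\section*{Introduction}

\subsection*{The minimum distance problem}

Let $q$ be a power of a prime $p$, and let $k$ be the field with $Q=q^m$
elements. Let $G\in k[z]$ be monic of degree $t$, and put
$L=\{x\in k\mid G(x)\neq0\}$. The \emph{Goppa code} of $G$ is
\[
  \Gamma(G):=\Big\{(c_x)\in\FF_q^L \;\Big|\;
     \sum_{x\in L}\frac{c_x}{z-x}\equiv0\pmod G\Big\}.
\]
We write $d(G)$ for its minimum distance. Goppa \cite{Goppa} showed that
$d(G)\geq t+1$. For a \emph{wild} Goppa code, where $G=g^{q-1}$ with $g$
separable, there is the better bound $d(G)\geq q\deg g+1$ of \cite{SKHN}. These
bounds are called the designed distances. To find the true minimum distance is
Research Problem 12.1 of MacWilliams and Sloane \cite{MS}. See \cite{BML} and
\cite{CCLL} for more recent accounts of the problem.

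For $q=2$ every separable $G$ defines a wild code. Moreno and Moreno \cite{MM}
used exponential sums to find the minimum distance of sufficiently long binary
codes; see also \cite{LL}. In such a count of the words of weight $w$, the main
term has order $Q^{w-t}$ and the error term has order $Q^{w/2}$. One therefore
needs $w>2t$. This fits the binary bound $2t+1$, but misses the bound $t+1$ by a
factor of two.

For $q>2$, the exact values that we know of concern polynomials of a special
shape, or polynomials constructed from a chosen codeword. Chen, Chen, Ding and
Lao \cite{CCDL} characterize the supports of words of weight $t+1$ and treat
several such families, among them certain binomials and norm polynomials.
Further criteria and families are given in \cite{DCCXL} and \cite{CCLL}.

\subsection*{Long codes}

We solve the problem for almost all long codes over every nonbinary alphabet.

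\begin{mainthm}
Fix $t\geq2$ and let $m\to\infty$. Choose $G$ uniformly among the monic
polynomials of degree $t$ over $k$, or among the irreducible ones.
\begin{enumerate}
\item If $q\geq4$, then $d(G)=t+1$ with probability $1-O(1/Q)$.
\item If $q=3$, then $d(G)\in\{t+1,t+2\}$ with probability $1-O(1/Q)$, and the
  probability that $d(G)=t+1$ tends to $1/\lfloor t/2\rfloor!$.
\end{enumerate}
\end{mainthm}

The precise statements are Theorems \ref{thm:main} and \ref{thm:three}. Part (i)
comes with a bound that is uniform in $t$. For fixed $q\geq4$ and $t\to\infty$,
almost every $G$ has $d(G)=t+1$ if $m\geq(7+\epsilon)\,t\log_qt$, and almost no
$G$ does if $m\leq(1-\epsilon)\,t\log_qt$. So our condition on $m$ has the right
order of magnitude. We do not determine $d(G)$ for shorter codes, such as those
used in cryptography.

There are two cases in which we can treat every polynomial once $Q$ is large
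(Theorem \ref{thm:every}). The designed distance is attained by all wild codes,
which extends the binary result to every $q$, and by all codes with
$t<\min(p,q-1)$. In general, exceptions do occur: ternary codes of arbitrarily
large length can have $G$ separable and $d(G)>6t/5$ (Proposition \ref{prop:gap}).

\subsection*{Forms with two residues}

A codeword is the same thing as a differential form with simple rational poles
and residues in $\FF_q$ which vanishes along $G$. We only use forms
\[
  \omega=\frac{\diff A}{A}+c\,\frac{\diff B}{B},\qquad \deg A+\deg B=t+1.
\]
For a suitable choice of $c$ and $\deg B$, the vanishing condition can be solved
by linear algebra, and the solutions $(A,B)$ depend rationally on one parameter
$\lambda$. It remains to find $\lambda\in k$ for which $A$ and $B$ have all their
roots in $k$. For $q\geq4$ we do this by showing that the geometric monodromy
group of the family is as large as possible. For $q=3$ the polynomial $A$ does
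not depend on $\lambda$, and its splitting is the obstruction behind Part (ii).

The passage from monodromy to split polynomials goes back to Birch and
Swinnerton-Dyer \cite{BSD} and Cohen \cite{Cohen}. Linear algebra over $k[z^p]$
is used for decoding by Patterson \cite{Patterson} and in \cite{BML}. The
rigidity of $A$ in characteristic $3$ agrees with Osserman's count of rational
functions with prescribed critical points \cite{Osserman}.

\section{Codewords and differential forms}

Throughout, $t\geq2$. We call a nonzero polynomial in $k[z]$ \emph{split} if its
roots are simple and lie in $k$.

Let $(c_x)_{x\in k}$ be a vector over $\FF_q$ of weight $w>0$, and let $P$ be the
monic split polynomial whose roots form its support. Then
\begin{equation}\label{eq:omega}
  \omega:=\sum_x\frac{c_x\,\diff z}{z-x}=\frac{H\,\diff z}{P},
\end{equation}
where $\deg H\leq w-1$. On the support we have $H(x)=c_xP'(x)\neq0$. Hence the
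vector is supported on $L$ and lies in $\Gamma(G)$ if and only if $G\mid H$. This
gives the bound $d(G)\geq t+1$, and also the following lemma.

\begin{lem}\label{lem:word}
Let $c\in\FF_q^\times$ and $A,B\in k[z]$. Suppose that $AB$ is nonconstant and
split, and that $G$ divides $A'B+cAB'$. Then $d(G)\leq\deg AB$.
\end{lem}

\begin{proof}
Take the entry $1$ at the roots of $A$ and the entry $c$ at the roots of $B$.
\end{proof}

\begin{prob}\label{prob}
For which $G$ is $d(G)=t+1$?
\end{prob}

A count of words shows that $Q$ has to be large for this to happen often.

\begin{prop}\label{prop:count}
The proportion of monic polynomials $G$ of degree $t$ with $d(G)=t+1$ is at most
$(q-1)^tQ/(t+1)!$.
\end{prop}

\begin{proof}
Up to scalars there are $(q-1)^t\binom{Q}{t+1}$ vectors of weight $t+1$. By
\eqref{eq:omega}, each lies in $\Gamma(G)$ for at most one of the $Q^t$
polynomials $G$.
\end{proof}

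\section{Split members of a family}

\begin{defn}
Let $K$ be a field, and let $F\in K(\lambda)[z]$ be separable. We say that $F$ is
\emph{regular} over $K$ if its Galois groups over $K(\lambda)$ and over
$\Kb(\lambda)$ coincide. Equivalently, $K$ is algebraically closed in the
splitting field of $F$.
\end{defn}

We need two facts on plane curves. First, an absolutely irreducible polynomial
in two variables over $k$, of degree at most $\delta$, has at least
$Q-\delta^2\sqrt Q-\delta$ zeroes in $k^2$ (\cite{FJ}, Theorem 5.4.1). Second,
for each $\delta\geq2$ there are integer polynomials of degree at most
$12\delta^6$ in the coefficients of a bivariate polynomial $R$ of degree
$\leq\delta$ with the following property. Over any field, they all vanish if and
only if $\deg R<\delta$ or $R$ is not absolutely irreducible (\cite{Kaltofen},
Theorem 7). They are called Noether forms.

\begin{prop}\label{prop:split}
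Let $u$ be a tuple of $r\geq0$ variables. Let $F\in k[u,\lambda,z]$ have total
degree at most $D$ and degree $n\geq2$ in $z$, and suppose that $F$ is separable
and regular over $k(u)$. Set $\delta:=D\cdot n!$ and assume $Q\geq13\delta^7$.

Then there is a nonzero $\Delta\in k[u]$ of degree at most $13\delta^7$ with the
following property. If $\bar u\in k^r$ and $\Delta(\bar u)\neq0$, then
$F(\bar u,\lambda,z)$ is split of degree $n$ for at least $Q/(2\,n!)$ values
$\lambda\in k$.
\end{prop}

\begin{proof}
Let $\ell\in k[u,\lambda]$ be the leading coefficient of $F$, let
$\xi_1,\ldots,\xi_n$ be its roots, and let $W\subset S_n$ be its Galois group.
Since $Q>n!^2$, we can choose $e_1,\ldots,e_n\in k$ such that the elements
$\theta_\sigma:=\ell\sum_ie_i\xi_{\sigma(i)}$, for $\sigma\in S_n$, are pairwise
distinct. Put
\[
  \tilde R:=\prod_{\sigma\in S_n}(Y-\theta_\sigma),\qquad
  R:=\prod_{\sigma\in W}(Y-\theta_\sigma).
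\]
The $\ell\xi_i$ are the roots of a monic polynomial over $k[u,\lambda]$ whose
$j$th coefficient has degree at most $jD$. So the $\theta_\sigma$ are integral
over $k[u,\lambda]$, and have degree at most $D$ for any extension of the degree
valuation. It follows that $R$ and $\tilde R$ lie in $k[u,\lambda,Y]$ and have
degree at most $\delta$. Likewise $Z:=\ell\cdot\operatorname{disc}\tilde R$ is a
nonzero polynomial of degree at most $\delta^2$.

By regularity, $R$ is absolutely irreducible as a polynomial in $\lambda,Y$ over
$k(u)$. Let $\Delta$ be the product of a nonzero coefficient of $Z$ with respect
to $\lambda$ and a Noether form which does not vanish at $R$. (The second factor
is omitted if $R$ is linear in $\lambda,Y$.) Then
$\deg\Delta\leq\delta^2+12\delta^7\leq13\delta^7$.

Suppose that $\Delta(\bar u)\neq0$. Then $R(\bar u,\lambda,Y)$ is absolutely
irreducible. It has at least $Q-\delta^2\sqrt Q-\delta-\delta^3\geq Q/2$ zeroes
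$(\lambda,Y)\in k^2$ with $Z(\bar u,\lambda)\neq0$. At such a zero the
specialized $\theta_\sigma$ are pairwise distinct, so $F(\bar u,\lambda,z)$ has
$n$ distinct roots. One of the $\theta_\sigma$ equals $Y$ and is therefore fixed
by Frobenius. Hence Frobenius fixes every root. Each $\lambda$ occurs in at most
$n!$ of these zeroes.
\end{proof}

\section{Wild codes and codes of small degree}

In the two cases of this section, absolute irreducibility comes from a rational
point at which the poles collide. No condition of genericity is needed.

\begin{thm}\label{thm:every}
\begin{enumerate}
\item Let $s\geq1$. If $Q$ is large enough in terms of $q$ and $s$, then
  $d(g^{q-1})=qs+1$ for every monic separable $g\in k[z]$ of degree $s$.
\item Let $t<\min(p,q-1)$. If $Q$ is large enough in terms of $t$, then
  $d(G)=t+1$ for every monic $G\in k[z]$ of degree $t$.
\end{enumerate}
\end{thm}

\begin{proof}
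(i) By \cite{SKHN} we have $\Gamma(g^{q-1})=\Gamma(g^q)$. By Lemma
\ref{lem:word}, it suffices to find a split polynomial $P$ of degree $qs+1$ with
$P'=g^q$.

Let $r_1,\ldots,r_s$ be distinct with $g(r_i)\neq0$, and put
$S:=\prod_i(z-r_i)$. The equations $v_i^{q-1}=g(r_i)/S'(r_i)$ define a Kummer
cover of the space of such tuples. If $\gamma$ is a root of $g$, then along the
divisor $r_i=\gamma$ the $i$th right-hand side has a simple zero and the others
are units. So the cover is absolutely irreducible, and for large $Q$ it has a
$k$-point \cite{LW}. We fix $r_i\in k$ accordingly.

Choose $V\in k[z]$ of degree less than $s$ with $V(r_i^q)=-r_ig(r_i)^q$ for all
$i$, and set
\[
  P:=zg^q+V(z^q)-\lambda S^q.
\]
Then $P'=g^q$. Since $S$ is prime to $g$, the polynomial $P$ is separable over
$k(\lambda)$. With $\lambda=\epsilon^{1-q}$ we find
\[
  \epsilon^{-1}P(r_i+\epsilon w)\equiv g(r_i)^q\,w-S'(r_i)^q\,w^q\pmod\epsilon.
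\]
By the choice of the $r_i$, the right-hand side has $q$ distinct roots in $k$.
Hensel's lemma gives $qs$ roots of $P$ in $k((\epsilon))$, and so the last root
lies there as well. Therefore $P$ is regular over $k$, and Proposition
\ref{prop:split}, with no variables $u$, gives a split member.

(ii) The code is defined by the parity checks $\sum_xc_xx^j/G(x)=0$ for
$0\leq j<t$ (\cite{MS}, Chapter 12). We deform a form with a single zero. As in
\cite{BWZ}, Proposition 1.4, we place its poles at points defined over the field
in which the residues have to lie.

Choose distinct $w_0,\ldots,w_t\in\FF_q^\times$. By Vandermonde's determinant,
there are $c_i\in\FF_q^\times$ with $\sum_ic_iw_i^l=0$ for $1\leq l\leq t$. Put
$G^*(z):=z^tG(1/z)$ and $v_0:=w_0$, and consider the equations
\begin{equation}\label{eq:small}
  \sum_{i=0}^t\frac{c_iv_i^l}{G^*(\epsilon v_i)}=0,\qquad l=1,\ldots,t,
\end{equation}
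in $\epsilon,v_1,\ldots,v_t$. At the solution $\epsilon=0$, $v_i=w_i$, the
Jacobian matrix with respect to $v_1,\ldots,v_t$ is $(lc_iw_i^{l-1})$. It is
invertible because $t<p$. So the unique component through this point is an
absolutely irreducible curve over $k$, on which $\epsilon$ is not constant. Its
degree is bounded in terms of $t$.

For large $Q$ this curve has a $k$-point at which $\epsilon$, the $v_i$, the
$G^*(\epsilon v_i)$ and the differences $v_i-v_j$ are all nonzero. For
$x_i:=1/(\epsilon v_i)$, the equations \eqref{eq:small} are the parity checks.
This gives a word of weight $t+1$.
\end{proof}

\section{Forms with two residues}\label{sec:two}

For $q\geq4$ our answer to Problem \ref{prob} is as follows.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $q\geq4$, $m\geq1$ and
$t\geq2$, we have $d(G)=t+1$ for all but at most $C\,t^{7t}Q^{t-1}$ monic
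polynomials $G\in k[z]$ of degree $t$.
\end{thm}

At least $Q^t/(2t)$ of the monic polynomials of degree $t$ are irreducible, so
the theorem also applies to almost all irreducible $G$. The proof occupies this
section and the next. We allow $q=3$ in the notation, for use in Section
\ref{sec:three}.

Define $c\in\FF_q^\times$ and positive integers $a,b$ with $a+b=t+1$ as follows.
\begin{itemize}
\item If $q\neq p$, choose $c\in\FF_q\setminus\FF_p$ and set $b:=1$.
\item If $q=p$ is odd, set $c:=2$ and $b:=\lceil(t+2)/(p-1)\rceil$.
\end{itemize}
In the second case the integer $N:=a+2b=t+1+b$ satisfies
\begin{equation}\label{eq:N}
  p(b-1)<N<pb.
\end{equation}
In both cases $\nu:=a+cb$ is a nonzero element of $\FF_q$.

Let $M:=k(x_1,\ldots,x_a,y_1,\ldots,y_b)$ be a rational function field, with its
action of $W:=S_a\times S_b$. We define
\begin{equation}\label{eq:key}
  A:=\prod_i(z-x_i),\qquad B:=\prod_j(z-y_j),\qquad \nu G:=A'B+cAB'.
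\end{equation}
Write $G=z^t+u_{t-1}z^{t-1}+\cdots+u_0$ and $K:=k(u_0,\ldots,u_{t-1})\subset M^W$.
Let $W_0$ be the normal subgroup of $W$ which acts trivially on the algebraic
closure of $K$ in $M$.

\begin{lem}\label{lem:dom}
Let $c_1,\ldots,c_n\in k$ have nonzero partial sums $s_i:=c_1+\cdots+c_i$. Let
$\xi_1,\ldots,\xi_n$ be variables, and put
$H:=\sum_lc_l\prod_{j\neq l}(z-\xi_j)$. Then the $n$ nonleading coefficients of
$(z-\xi_1)H$ are algebraically independent over $k$.
\end{lem}

\begin{proof}
Put $w_j:=\xi_j-\xi_1$. Choose a real valuation $v$ of $k(\xi_1,\ldots,\xi_n)$,
trivial on $k(\xi_1)$, such that $v(w_2)>\cdots>v(w_n)$ are linearly independent
over $\QQ$. The coefficient of $z^{i-1}$ in $H(z+\xi_1)$ is
\[
  \pm\sum_{\substack{J\subset\{2,\ldots,n\}\\|J|=n-i}}
     \Big(\sum_{l\notin J}c_l\Big)\prod_{j\in J}w_j.
\]
The monomial of smallest value belongs to $J=\{i+1,\ldots,n\}$, and it occurs
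with the factor $s_i\neq0$. So this coefficient has value
$v(w_{i+1})+\cdots+v(w_n)$. For $i=1,\ldots,n-1$ these values are linearly
independent. Hence $\xi_1$ and the coefficients of $H$ generate a field of
transcendence degree $n$. This field is algebraic over the one generated by the
coefficients of $(z-\xi_1)H$.
\end{proof}

\begin{cor}\label{cor:trans}
Let $p$ be odd. Then the $u_i$ are algebraically independent over $k$. The group
$W_0$ contains $S_a\times1$ if $q>3$, and it contains $1\times S_b$ if $q=3$.
\end{cor}

\begin{proof}
We order the $t+1$ residues, of which $a$ equal $1$ and $b$ equal $c$, in such a
way that the first two agree and no partial sum vanishes.
\begin{itemize}
\item For $q\neq p$ we take $1,1,c,1,\ldots,1$.
\item For $q=p\geq5$ we take the sequence whose partial sums are the integers
  from $1$ to $N$, other than $3$ and the multiples of $p$. As $N\geq4$,
  \eqref{eq:N} shows that it has $b$ terms equal to $2$, the others being $1$.
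\item For $q=3$ we have $c=-1$ and $b-a\in\{1,2\}$. We take $-1,-1$, followed by
  the alternating sequence $1,-1,1,\ldots$.
\end{itemize}
Let $\pi:=x_1-x_2$ in the first two cases and $\pi:=y_1-y_2$ in the third. Modulo
$\pi$ the first two poles merge and their residues add up. Then $\nu G$ becomes
a polynomial $(z-\xi_1)H$ as in Lemma \ref{lem:dom}, with $n=t$. So the $u_i$ are
algebraically independent even modulo $\pi$.

It follows that the $\pi$-adic valuation of $M$ is trivial on $K$. Hence the
algebraic closure of $K$ in $M$ embeds into the residue field. The transposition
of the two variables in $\pi$ acts trivially on the residue field, and therefore
lies in $W_0$. Since $W_0$ is normal, the corollary follows.
\end{proof}

We now solve \eqref{eq:key} for $A$ and $B$. Call an integer $j\geq0$
\emph{admissible} if $j\not\equiv-1\pmod p$. Call a polynomial \emph{exact} if it
is a derivative, i.e.\ if only admissible exponents occur in it.

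\begin{lem}\label{lem:pencil}
Let $q=p\geq5$.
\begin{enumerate}
\item The polynomials $R\in K[z]$ of degree at most $b$ for which $GR$ is exact
  form a space of dimension $2$. It has a basis of monic polynomials $B_0,B_1$,
  where $\deg B_0=b$, $\deg B_1\in\{b-1,b-2\}$, and $B_1$ is separable.
\item For $\lambda_0\in\Kb$, the polynomial $B_0+\lambda_0B_1$ has at most one
  multiple root, and such a root is double.
\end{enumerate}
\end{lem}

\begin{proof}
For admissible $n$, let $E_n$ be the affine space of monic exact polynomials of
degree $n$. Its dimension is the number of admissible integers below $n$. By
\eqref{eq:N}, the integer $N-1=t+b$ is admissible and $\dim E_{N-1}=t+1$. We use
the following observation.

($*$) If $R\in\Kb[z]$ is monic and $GR\in E_n(\Kb)$, then $GR$ lies on no
$k$-subvariety of $E_n$ of dimension less than $t$. Indeed, the $t$ independent
elements $u_i$ are algebraic over the field generated by the coefficients of $GR$.

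(i) Exactness of $GR$ imposes $b-1$ linear conditions on $b+1$ coefficients, so
the dimension is at least $2$. By ($*$), the degree of a nonzero $GR$ is either
$N-1$ or the preceding admissible integer $n_1\in\{N-2,N-3\}$. So the dimension
is $2$, and both degrees occur. Since $\dim E_{n_1}=t$, ($*$) shows that $GB_1$
is a generic point of $E_{n_1}$. It is separable, because $z^{n_1}+\alpha z+\beta$
is separable for general $\alpha,\beta$.

(ii) We may assume $b\geq2$, so that $N-1\geq5$. The exponents $0,1,2,3$ are
admissible. A triple root at a given point determines the coefficients of
$1,z,z^2$ in terms of the others. Two multiple roots at given points determine
those of $1,z,z^2,z^3$. So the corresponding loci in $E_{N-1}$ have dimension at
most $(t+1)-3+1$ and $(t+1)-4+2$. Both numbers equal $t-1$, and we conclude by
($*$).
\end{proof}

\begin{prop}\label{prop:rational}
Let $q\geq4$. There is an element $\lambda$ such that $M^W=K(\lambda)$, and
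$u_0,\ldots,u_{t-1},\lambda$ are algebraically independent over $k$. Suitable
multiples $\tilde A,\tilde B$ of $A,B$ by nonzero elements of $k[u,\lambda]$ lie
in $k[u,\lambda,z]$ and have degree $O(t^2)$, with an absolute constant.
\end{prop}

\begin{proof}
The field $M^W$ is generated by the coefficients of $A$ and $B$.

If $q\neq p$, write $B=z-\lambda$. The operator $A\mapsto(z-\lambda)A'+cA$
multiplies $(z-\lambda)^j$ by $j+c\neq0$. So $A$ is the unique solution of the
linear equation $A'B+cAB'=\nu G$.

If $q=p$, then \eqref{eq:key} says that
\[
  (AB^2)'=\nu GB.
\]
Hence $GB$ is exact, and $B=B_0+\lambda B_1$. We normalize $B_0$ to have no term
of degree $\deg B_1$, so that $\lambda$ is a coefficient of $B$. Again $A$ is the
unique solution of degree at most $a$. Indeed, if $A_1$ is another one, then
$(A-A_1)B^2$ is a polynomial in $z^p$, and so it is divisible by $B^p$. Its
degree is at most $N<pb$, so it vanishes.

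In both cases $M^W=K(\lambda)$. The independence follows because $M$ has
transcendence degree $t+1$. The coefficients of $B$ are the unique solution of a
linear system in $O(t)$ unknowns with entries of degree at most $1$ in
$u,\lambda$. By Cramer's rule, $\deg\tilde B=O(t)$. The system for $A$ then has
entries of degree $O(t)$, which gives $\deg\tilde A=O(t^2)$.
\end{proof}

\section{The monodromy group}

By Proposition \ref{prop:rational}, the Galois group of $AB$ over $K(\lambda)$ is
$W$, and its Galois group over $\Kb(\lambda)$ is $W_0$.

\begin{prop}\label{prop:mono}
If $q\geq4$, then $W_0=W$.
\end{prop}

\begin{proof}
Suppose first that $p$ is odd. By Corollary \ref{cor:trans} we may assume
$b\geq2$, hence $q=p\geq5$. It suffices to show that the image of $W_0$ in $S_b$
contains a transposition.

The polynomial $B=B_0+\lambda B_1$ is irreducible over $K(\lambda)$, so $B_0$ and
$B_1$ are coprime. The Wronskian $B_0'B_1-B_0B_1'$ has degree
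$b+\deg B_1-1\geq1$. Let $\tau\in\Kb$ be one of its roots. Since $B_1$ is
separable and prime to $B_0$, we have $B_1(\tau)\neq0$. So the map $-B_0/B_1$ is
branched over a finite value $\lambda_0$. By Lemma \ref{lem:pencil} (ii), the
ramification indices over $\lambda_0$ are $2,1,\ldots,1$. The inertia group is
generated by a transposition, as required.

Now let $p=2$, so that $W=S_t$. Every proper normal subgroup of $S_t$ consists of
even permutations. It therefore suffices to find an odd element in the inertia
group at $\lambda=\infty$.

Differentiating $(z+\lambda)A'+cA=\nu G$ gives $(1+c)A'=\nu G'$. So the roots of
$A$ are the solutions of $\phi(z)=\lambda$, where $\phi:=z+(1+c)G/G'$. Write
$G=zR^2+S^2$ over $\Kb$. Then
\[
  \phi=cz+h^2,\qquad h:=\sqrt{1+c}\cdot S/R.
\]
As $G$ is generic, $R$ is separable of degree $\lfloor(t-1)/2\rfloor$ and prime
to $S$. Thus $\phi$ has a double pole at each root of $R$. Its pole at $\infty$
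is simple for odd $t$ and double for even $t$.

Each double pole $r$ gives a separable quadratic extension $E(v)$ of
$E:=\Kb((1/\lambda))$, where $v=1/(z-r)$, or $v=z$ if $r=\infty$. We denote
conjugation in this extension by a bar. The element $\eta:=v/(v+\bar v)$
generates it, and satisfies
\[
  \eta^2+\eta=\beta_r:=\frac{v\bar v}{(v+\bar v)^2}\in E.
\]
The sign of the inertia action on the roots of $A$ is the product of the
quadratic characters of these extensions. It is therefore the Artin--Schreier
character of $\beta:=\sum_r\beta_r$, and it is nontrivial if $\beta$ has a pole
of odd order.

We write $\sim$ for equality of leading terms, and define $\alpha_r$ by
$\lambda\sim h^2\sim\alpha_rv^2$. Then $v\bar v\sim\lambda/\alpha_r$. Since $h$
is a Laurent series in $1/v$ with a simple pole, the equation
$\phi(z)=\phi(\bar z)$ gives
\[
  c(z+\bar z)=(h+\bar h)^2\sim\alpha_r(v+\bar v)^2.
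\]
For $r=\infty$ we get $v+\bar v\sim c/\alpha_r$, and $\beta_r$ has a simple pole.
This settles the case $t=2$. For finite $r$ we have
$z+\bar z=(v+\bar v)/(v\bar v)$. Hence $v+\bar v\sim c/\lambda$, and
\[
  \beta_r\sim\frac{\lambda^3}{c^2\alpha_r},\qquad
  \alpha_r=\frac{(1+c)\,G(r)}{R'(r)^2}.
\]
For $t\geq3$ it remains to check that $\sum_{R(r)=0}R'(r)^2/G(r)\neq0$. The
polynomial $R$ depends only on the coefficients of $G$ of odd index, while
$G(r)=S(r)^2=u_0+u_2r^2+\cdots$. The values $G(r)$ are pairwise distinct, as one
sees from the coefficient of $u_2$. So the sum, as a rational function of $u_0$,
has a pole, and is nonzero. Therefore $\beta$ has a pole of order $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mono}, $F:=\tilde A\tilde B$ is regular over $K$. We
apply Proposition \ref{prop:split} with $n=t+1$ and $D=O(t^2)$, so that
$\delta=O(t^2\,(t+1)!)=O(t^t)$. We claim that at most $13\delta^7Q^{t-1}$
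polynomials are exceptional. This is trivial if $Q<13\delta^7$.

Otherwise $\Delta$ has at most that many zeroes in $k^t$. At every other point
$\bar u$, some $F(\bar u,\lambda,z)$ is split of degree $t+1$. The monic
polynomial $G$ divides $\tilde A'\tilde B+c\tilde A\tilde B'$ in
$k[u,\lambda,z]$, and this relation survives specialization. Lemma
\ref{lem:word} now gives a word of weight $t+1$.
\end{proof}

\section{The case $q=3$}\label{sec:three}

Let $q=3$, and write $[A,B]:=A'B-AB'$. Every word now has only the two residues
$\pm1$. By \eqref{eq:omega}, a word of weight $w$ in $\Gamma(G)$ is a pair of
monic polynomials $C,D$, with $CD$ split of degree $w$, such that
\begin{equation}\label{eq:CD}
  [C,D]=GE,\qquad E\neq0,\quad \deg E\leq w-t-1.
\end{equation}
This allows us to prove lower bounds as well as upper bounds.

\begin{thm}\label{thm:three}
Let $q=3$. All but $O_t(Q^{t-1})$ monic polynomials $G\in k[z]$ of degree $t$
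satisfy $d(G)\leq t+2$. The proportion with $d(G)=t+1$ is
\[
  \frac1{\lfloor t/2\rfloor!}+O_t(Q^{-1/2}),
\]
both among all monic polynomials of degree $t$ and among the irreducible ones.
\end{thm}

We begin with three lemmas. In them, $a<b$ are any integers with $a\geq1$,
$a+b=t+1$ and $3\nmid b-a$, and $\nu:=a-b$.

\begin{lem}\label{lem:module}
Let $k_1$ be a field of characteristic $3$. Let $A,B\in k_1[z]$ be monic of
degrees $a,b$, and suppose that $G:=\nu^{-1}[A,B]$ is separable. Then the
solutions $R\in k_1[z]$ of $(GR)''=0$ are exactly the polynomials
$\alpha A+\beta B$ with $\alpha,\beta\in k_1[z^3]$. If $\beta\neq0$, then
$\deg R\geq b$.
\end{lem}

\begin{proof}
The map $R\mapsto(GR)''$ is a nonzero linear form on the three-dimensional
$k_1(z^3)$-space $k_1(z)$. Third derivatives vanish, and
\begin{equation}\label{eq:exact}
  [A,B]\,B=(AB^2)',\qquad [A,B]\,A=-(A^2B)'.
\end{equation}
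So $A$ and $B$ lie in the kernel. They form a basis, since $[A,B]\neq0$.

If $R=\alpha A+\beta B$ is a polynomial, then so are $[R,B]=\nu\alpha G$ and
$[A,R]=\nu\beta G$. The orders of the poles of $\alpha$ and $\beta$ are multiples
of $3$, and $G$ is separable. Hence $\alpha$ and $\beta$ are polynomials. The
last claim holds because nonzero terms $\alpha A$ and $\beta B$ have different
degrees modulo $3$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $A,B,G$ be as in Lemma \ref{lem:module}, with $k_1=k$.
\begin{enumerate}
\item If $d(G)=t+1$, then $A$ is split.
\item If $A$ has no root in $k$, then
  $d(G)\geq\min\big(t+1+a,\ \tfrac23(t+1+b)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(C,D)$ be a word of weight $w$, with $E$ as in \eqref{eq:CD}. By
\eqref{eq:exact}, applied to $C$ and $D$, both $EC$ and $ED$ solve $(GR)''=0$. By
Lemma \ref{lem:module}, either $A$ divides one of them, or both have degree at
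least $b$. In the second case
\[
  2b\leq w+2\deg E\leq3w-2(t+1).
\]
If $w=t+1$, this case is impossible and $E$ is constant. Then $A$ divides $C$ or
$D$, which proves (i). If $A$ has no root in $k$, then the first case gives
$A\mid E$, and so $w\geq t+1+a$. This proves (ii).
\end{proof}

\begin{lem}\label{lem:sep}
Let $A\in\bar k[z]$ be monic of degree $a$, with no root of multiplicity greater
than $2$, and let $b\geq3$. Then $[A,B]$ is separable for a general monic $B$ of
degree $b$.
\end{lem}

\begin{proof}
We have $[A,B]'=A''B-AB''$. At a root of $A$, one of $A',A''$ is nonzero. So it
is not a multiple root of $[A,B]$ unless $B$ vanishes there. If $A(z_0)\neq0$,
a multiple root at $z_0$ determines $B'(z_0)$ and $B''(z_0)$ in terms of
$B(z_0)$. This is a condition of codimension $2$ on $B$, while $z_0$ varies in a
curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We may assume that $Q$ is large in terms of $t$. We return to the notation of
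Section \ref{sec:two}, where now $a=\lfloor t/2\rfloor$ and $b-a\in\{1,2\}$. By
Corollary \ref{cor:trans}, $G$ is generic, and hence separable.

Write $B=B_0+\lambda A$, where $B_0$ has no term of degree $a$. By Lemma
\ref{lem:module}, $A$ is the only monic solution of $(GR)''=0$ of degree $a$, and
$B_0$ is the only one of degree $b$ without a term of degree $a$. The equation is
linear over $K$, so $A,B_0\in K[z]$ and $M^W=K(\lambda)$. By Corollary
\ref{cor:trans}, $B$ is regular over $K$.

We apply Proposition \ref{prop:split} to $B$, after clearing denominators. We
obtain a nonzero $\Delta_t\in k[u]$, of degree bounded in terms of $t$, such that
the following holds for every monic $G\in k[z]$ of degree $t$ with
$\Delta_t(G)\neq0$. The polynomial $G$ is separable, the specializations
$A_G,B_G$ of $A,B_0$ are defined and coprime, and $B_G+\lambda A_G$ is split for
at least $Q/(2\,b!)$ values $\lambda\in k$. For these $G$, Lemmas \ref{lem:word}
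and \ref{lem:lower} (i) give
\begin{equation}\label{eq:crit}
  d(G)=t+1\quad\Longleftrightarrow\quad A_G\text{ is split}.
\end{equation}

We next prove the upper bound. If $t$ is even, two different split members of the
pencil form a word of weight $2b=t+2$. Let $t$ be odd, and let $\mu$ be a root of
a split member $P$ of the pencil. There are at least $Q/(2\,b!)$ choices for
$\mu$. The polynomials $A_1:=P/(z-\mu)$ and $B_1:=(z-\mu)^2A_G$ have degrees
$a+1$ and $a+2$, and
\[
  [A_1,B_1]=(z-\mu)\,[P,A_G]=-\nu\,\tilde G,\qquad \tilde G:=(z-\mu)G.
\]
Now $\Delta_{t+1}(\tilde G)$ is a nonzero polynomial of bounded degree in $u$ and
$\mu$. After excluding $O_t(Q^{t-1})$ further polynomials $G$, we can therefore
choose $\mu$ with $\Delta_{t+1}(\tilde G)\neq0$. By Lemma \ref{lem:module},
$A_{\tilde G}$ is the split polynomial $A_1$. Applying \eqref{eq:crit} in degree
$t+1$, we get $d(G)\leq d(\tilde G)=t+2$.

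Finally, we claim that the generic polynomial $AG$, which is defined over
$\FF_3(u)$, has Galois group $S_a\times S_t$ over $\bar\FF_3(u)$. This field is
freely generated by the $u_i$, and also by the $t$ variable coefficients of $A$
and $B_0$. So the group maps onto both factors, and we may assume $a\geq2$. By
Lemma \ref{lem:sep}, $G$ stays separable along the divisor $x_1=x_2$. The inertia
group there contains a transposition of the roots of $A$ which fixes the roots of
$G$. Its conjugates generate $S_a\times1$, and the claim follows.

By Chebotarev's theorem, i.e.\ the estimate of \cite{LW} for the twists of this
cover, the Frobenius elements of the points of $k^t$ are equidistributed in
$S_a\times S_t$, with error $O_t(Q^{-1/2})$. The polynomial $A_G$ is split when
the first component is trivial, and $G$ is irreducible when the second is a
$t$-cycle. Together with \eqref{eq:crit}, this gives both proportions.
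\end{proof}

\begin{exa}
Let $t=4$. Setting the coefficients of $z^2$ and $z^5$ in $GA$ equal to zero
gives $A=z^2-u_3z+(u_1u_3-u_0)/u_2$. Hence, for all but $O(Q^3)$ quartics, we
have $d(G)=5$ if $u_3^2+(u_0-u_1u_3)/u_2$ is a square in $k$, and $d(G)=6$
otherwise.
\end{exa}

The exceptional polynomials in Theorem \ref{thm:three} can have a much larger
minimum distance.

\begin{prop}\label{prop:gap}
Let $q=3$, $t\geq9$ and $Q\geq2t$. Then there is a monic separable $G\in k[z]$ of
degree $t$ with $d(G)>6t/5$.
\end{prop}

\begin{proof}
Choose $a$ equal to $\lfloor(t+1)/5\rfloor$ or to the next integer, in such a way
that $b:=t+1-a$ satisfies $3\nmid b-a$. Then $2\leq a<b$. Let $A\in k[z]$ be
monic and irreducible of degree $a$. By Lemma \ref{lem:sep}, the discriminant of
$[A,B]$ is a nonzero polynomial in the coefficients of $B$. Its degree is less
than $2t\leq Q$, so there is a monic $B\in k[z]$ of degree $b$ for which
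$G:=\nu^{-1}[A,B]$ is separable. Both terms of the minimum in Lemma
\ref{lem:lower} (ii) exceed $6(t+1)/5-1$.
\end{proof}

\end{document}
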